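# Manifolds with equivalent Morse flow ∞-categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fourel has identified the flow category of a Morse–Smale pair on a closed manifold $X$, as an $\infty$-category, with the exit path $\infty$-category of the stratification by stable manifolds. We study how much of $X$ can be recovered from this $\infty$-category alone, without smooth structures, framings or indices.

In dimension at most $5$ it determines $X$ up to diffeomorphism. In particular it distinguishes exotic smooth structures on $4$-manifolds. In dimension at most $4$ it also determines the flow up to topological equivalence. The bound $5$ is optimal: in each higher dimension there are non-homeomorphic manifolds with equivalent flow $\infty$-categories.

In high dimensions, an equivalence of flow $\infty$-categories gives a simple homotopy equivalence whose structure invariant vanishes over the $2$-type of $X$, taken modulo the torsion of $\pi_2$. Hence all higher signatures attached to the $2$-type are invariants of the flow $\infty$-category, although they are not homotopy invariants in general. So is the homeomorphism type, when $X$ is a complex projective space or a smooth projective toric variety.

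**Reader's guide.** The results are stated in section 1, and section 2 sets up their proofs. Sections 3 and 4 use $3$-manifold topology and bordism theory. Section 5 uses algebraic surgery and can be read directly after section 2. The examples of section 6 are independent of the rest.

## 1 Introduction

### 1.1 Main objects and main results

Let $X$ be a closed connected smooth manifold of dimension $n\ge 1$. As in [Fou], a *Morse–Smale pair* $(f,\xi)$ on $X$ consists of a Morse function and a negative pseudo-gradient. The vector field is Euclidean in a Morse chart at each critical point, and its stable and unstable manifolds meet transversely. The *flow category* $\mathcal M$ is the topological category whose objects are the critical points and whose morphisms are the possibly broken trajectories. We call its homotopy coherent nerve $\mathcal N(\mathcal M)$ the *flow $\infty$-category*.

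The classifying space of $\mathcal M$ is homeomorphic to $X$. This is the theorem of Cohen, Jones and Segal [CJS]; see [Fou, section 1.2.2] and [CL] for the history of its proof. It depends on knowing the morphism spaces up to homeomorphism, whereas $\mathcal N(\mathcal M)$ retains only their homotopy types.

Fourel asks which structure on $X$, beyond the homotopy type, is reflected by $\mathcal N(\mathcal M)$. His theorem answers this in terms of the stratification: $\mathcal N(\mathcal M)$ is equivalent to the exit path $\infty$-category of the stable manifolds. Here we ask what $\mathcal N(\mathcal M)$ knows about the manifold itself.

Throughout, $(X',f',\xi')$ is a second triple as above, with flow category $\mathcal M'$. Equivalences of flow $\infty$-categories are not assumed to preserve any further structure.

**Theorem 1.** *Suppose that $\mathcal N(\mathcal M')$ and $\mathcal N(\mathcal M)$ are equivalent and that $n\le 5$. Then $X'$ is diffeomorphic to $X$. If $n\le 4$, the flows are also topologically equivalent: some homeomorphism $X'\to X$ carries the oriented trajectories of $\xi'$ to those of $\xi$.*

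To state the high-dimensional result, let $\mathbb L$ be the $4$-periodic quadratic $L$-theory spectrum of $\mathbb Z$. The structure groups of a connected CW complex $P$ fit into Ranicki's exact sequence
$$\cdots\to H_{n+1}(P;\mathbb L)\to L^s_{n+1}(\mathbb Z[\pi_1P])\to \mathbb S_{n+1}(P)\to H_n(P;\mathbb L)\to\cdots .$$
A simple homotopy equivalence $h:X'\to X$ of closed oriented $n$-manifolds has a *structure invariant* $s(h)\in\mathbb S_{n+1}(X)$. For $n\ge5$, it vanishes if and only if $h$ is homotopic to a homeomorphism [Ran, Theorem 18.5 and §25].

**Theorem 2.** *Suppose that $X$ is oriented and $n\ge 5$. An equivalence $\mathcal N(\mathcal M')\simeq\mathcal N(\mathcal M)$ gives rise to a simple homotopy equivalence $h:X'\to X$ with the following property. Let $P$ be a connected CW complex such that $\pi_2P$ is torsion-free and $\pi_iP=0$ for $i\ge3$. Then for every map $\phi:X\to P$,*
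$$\phi_*s(h)=0\in\mathbb S_{n+1}(P).$$

The last theorem shows that Theorem 1 fails from dimension $6$ on, and that Theorem 2 fails for $3$-types.

**Theorem 3.**

1. *There are two non-homeomorphic closed simply connected smooth $6$-manifolds carrying Morse–Smale pairs with equivalent flow $\infty$-categories.*
2. *For each $n\ge7$, there are infinitely many pairwise non-homeomorphic closed smooth manifolds, homotopy equivalent to $S^{n-4}\times S^4$, carrying Morse–Smale pairs whose flow $\infty$-categories are all equivalent.*

In both cases the manifolds are distinguished by their first Pontryagin class.

### 1.2 Motivations and consequences

#### 1.2.1 Smooth structures and constructible sheaves

By Theorem 1, two smooth $4$-manifolds that are homeomorphic but not diffeomorphic have inequivalent flow $\infty$-categories, whichever Morse–Smale pairs are chosen. Thus every diffeomorphism invariant of closed $4$-manifolds can be recovered from a purely homotopical object. Combined with Fourel's theorem, Theorem 1 has two further consequences. The proofs of all corollaries are in section 7.

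**Corollary 1.2.1.** *In dimension at most $4$, the flows of two Morse–Smale pairs are topologically equivalent if and only if their flow $\infty$-categories are equivalent.*

**Corollary 1.2.2.** *In dimension at most $5$, the diffeomorphism type of $X$ is determined by the $\infty$-category of sheaves of spaces on $X$ that are constructible along the stable manifolds of $\xi$.*

#### 1.2.2 Characteristic classes and topological rigidity

The Novikov conjecture concerns the characteristic numbers built from the Hirzebruch class $L(X)$ and the cohomology of the $1$-type of $X$. For flow $\infty$-categories, invariance holds one Postnikov stage higher.

**Corollary 1.2.3.** *Let $h$ be as in Theorem 2, and orient $X'$ so that $h$ has degree one. For every $u\in H^*(X;\mathbb Q)$ pulled back from the $2$-type of $X$,*
$$\langle L(X')\cup h^*u,[X']\rangle=\langle L(X)\cup u,[X]\rangle .$$
*In particular, if $H^*(X;\mathbb Q)$ is generated in degrees $1$ and $2$, then $h$ preserves the rational Pontryagin classes.*

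**Corollary 1.2.4.** *Suppose that $\mathcal N(\mathcal M')\simeq\mathcal N(\mathcal M)$ and that one of the following holds.*

1. *$X$ is simply connected and the ring $H^*(X;\mathbb Z)$ is generated in degree $2$.*
2. *$X$ is orientable and aspherical.*

*Then $X'$ is homeomorphic to $X$.*

The first case covers smooth projective toric varieties, complete flag manifolds of $\mathbb C^k$, and all manifolds homotopy equivalent to these. For example, there are infinitely many homeomorphism types of smooth manifolds homotopy equivalent to $\mathbb{CP}^k$ when $k\ge3$, and flow $\infty$-categories separate them all. The second case is an instance of the Borel conjecture, and its proof uses nothing about the fundamental group.

We do not obtain a complete list of the high-dimensional manifolds with a given flow $\infty$-category. In dimension $5$, our argument identifies the manifolds but not the flows.

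#### 1.2.3 Earlier work

Low-dimensional gradient-like flows have been classified by geometric diagrams, starting with Peixoto's graphs for surfaces [Pei]. For dimension $4$, see Prishlyak [Pri]. These diagrams are considered up to homeomorphism. Corollary 1.2.1 replaces them by homotopical data.

The $3$-dimensional input comes from ideas of Stallings, Waldhausen [Wd] and Hendriks [Hen]. The $5$-dimensional argument follows the methods of Barden [Bar] and Kreck [Kre]. Killing a structure invariant by splitting it into pieces modelled on tori is an idea from the work of Farrell and Hsiang [FH] and of Quinn; see [Wei] for the stratified setting.

The closest analogue of Theorem 2 that we know is due to Dranishnikov, Ferry and Weinberger [DFW]. They study a different relation, that of having a common cell-like image, and find that it too is governed by the $2$-type. Our $6$-dimensional example resembles one of theirs. Their relation always preserves rational Pontryagin classes, while ours does not.

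### 1.3 Idea of the proof and organization of the paper

An equivalence of flow $\infty$-categories can be made into a strict functor (section 2). The space of broken segments of trajectories is a model of $X$ with a handle decomposition, in which intersections of handles are products of morphism spaces with contractible factors. The functor therefore induces a map that is a homotopy equivalence on every intersection of handles.

When $n\le5$, the morphism spaces of dimension at most $3$ are rigid, and the functor can be made a homeomorphism on them (section 3). This settles $n\le4$.

When $n=5$, the $4$-dimensional walls between handles remain, and we know them only up to homotopy equivalence. However, each wall lies between two contractible $5$-manifolds. A bordism argument shows that exchanging it for a homotopy equivalent wall does not change their union (section 4).

In general, a map from $X$ to $P$ is null-homotopic on each handle. Comparing the null-homotopies maps the intersections of handles to tori. Since tori have trivial structure groups, the structure invariant dies in $P$ (section 5).

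The examples are obtained by surgery inside the space of trajectories from a maximum to a minimum (section 6).

## 2 Flow categories and handle decompositions

In sections 2 to 5, we assume that $\mathcal N(\mathcal M')$ and $\mathcal N(\mathcal M)$ are equivalent.

### 2.1 Spaces of trajectories

Let $A$ be the set of critical points and $|a|$ the index of $a$. We write $a<b$ if a non-constant trajectory runs from $a$ to $b$.

Adjoin symbols $\top$ and $\bot$, with $|\top|=n+1$ and $|\bot|=-1$. Let $\mathcal M(\top,a)$ be the space of possibly broken half-trajectories from a point of $X$ to $a$. Let $\mathcal M(a,\bot)$ be the space of those from $a$ to a point of $X$. We call the spaces
$$\mathcal M(\top,a),\qquad \mathcal M(a,b)\ \ (a<b),\qquad \mathcal M(a,\bot)$$
the *pieces* of $\mathcal M$. Finally, let $\mathcal T$ be the space of possibly broken segments of trajectories, with both ends free. An unbroken segment is given by its starting point and its duration.

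**Theorem 2.1.1** (Wehrheim [Weh, Theorems 2.3, 2.6, 2.7]). *The pieces and $\mathcal T$ are compact smooth manifolds with corners.*

1. *A piece $\mathcal M(x,y)$ has dimension $|x|-|y|-1$. Its boundary is the set of broken trajectories, which is the union of the faces $\mathcal M(x,c)\times\mathcal M(c,y)$ for $c\in A$.*
2. *The unbroken segments form an open subset $X\times[0,\infty)$ of $\mathcal T$. The boundary of $\mathcal T$ is $(X\times\{0\})\sqcup\widehat X$, where $\widehat X$ is the union of the faces $\mathcal M(\top,c)\times\mathcal M(c,\bot)$.*
3. *Evaluation at a free end is continuous.*

The interiors of $\mathcal M(\top,a)$ and $\mathcal M(a,\bot)$ are the stable and unstable manifolds of $a$, so these pieces are contractible. All pieces are orientable, because stable and unstable manifolds are oriented and co-oriented.

We choose smooth triangulations of the pieces and of $\mathcal T$ by induction on the dimension. At each step the faces carry the product PL structures. These extend over a collar, and then over the interior by [Mun, Theorem 10.6]. All concatenation maps are then PL embeddings.

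Given a bijection between the critical points of $f'$ and $f$, an *extended functor* is a family of maps $\mathcal M'(x,y)\to\mathcal M(x,y)$, one for each piece, compatible with concatenation. A broken trajectory factors uniquely into unbroken ones. This gives the following principle.

**Remark 2.1.2.** An extended functor defined on the pieces of dimension less than $d$ determines a map on the boundary of each piece of dimension $d$. Any extension over that piece is again compatible with concatenation. The same holds for homotopies, and for ordinary functors out of $\mathcal M'$.

In particular, a homotopy relative to the boundary on one piece extends to a homotopy of extended functors, stationary on all other pieces of smaller or equal dimension.

### 2.2 Strictification

**Proposition 2.2.1.** *We have $\dim X'=\dim X$. There is a bijection of critical points preserving order and index, and an extended functor $F$ that is a homotopy equivalence on every piece and on its boundary.*

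*Proof.* Let $\mathcal C$ be the image of $\mathcal N(\mathcal M')$ under the left adjoint of $\mathcal N$. By [HTT, Theorem 1.1.5.13], the counit and the given equivalence yield weak equivalences of topological categories
$$\mathcal M'\xleftarrow{\ \varepsilon\ }\mathcal C\xrightarrow{\ e\ }\mathcal M,$$
where $\varepsilon$ is the identity on objects. Distinct objects of a flow category are not isomorphic, so $e$ identifies the two ordered sets of critical points.

We construct a functor $\sigma:\mathcal M'\to\mathcal C$, and a homotopy through functors from $\varepsilon\sigma$ to the identity, by induction on the dimension of the morphism spaces. By remark 2.1.2, both are prescribed on $\partial\mathcal M'(a,b)$. They extend over $\mathcal M'(a,b)$ by the homotopy extension and lifting property of the weak equivalence $\varepsilon$. Then $F=e\sigma$ is a homotopy equivalence on all morphism spaces.

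The boundary $\partial\mathcal M(a,b)$ is covered by its faces, and every non-empty intersection of faces is a product of morphism spaces. By the gluing lemma, $F$ is a homotopy equivalence on boundaries. The top non-zero degree of $H_*(\mathcal M(a,b),\partial\mathcal M(a,b);\mathbb Z/2)$ is the dimension, so $|a|-|b|$ is preserved whenever $a<b$. The points of index $0$ are those from which no non-constant trajectory starts, and every other critical point is joined to one of them. Hence indices are preserved. So is the dimension of the manifold, which is the largest index.

The remaining pieces of $\mathcal M$ are contractible, so $F$ extends to them by remark 2.1.2. The gluing lemma again gives homotopy equivalences on their boundaries. ∎

### 2.3 The handle model

We call $\widehat X_a=\mathcal M(\top,a)\times\mathcal M(a,\bot)\subset\widehat X$ the *handle* of $a$. It is a compact contractible manifold whose interior is homeomorphic to $\mathbb R^n$.

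For a non-empty subset $I\subset\{0,\dots,n\}$, let $\widehat X_I$ be the set of segments that are broken at a critical point of index $k$ for every $k\in I$. Thus
$$\widehat X_I=\coprod \mathcal M(\top,a_0)\times\mathcal M(a_0,a_1)\times\dots\times\mathcal M(a_r,\bot),$$
where the union is over the chains $a_0<\dots<a_r$ whose set of indices is $I$. This is a compact PL manifold of dimension $n-r$, and its boundary is the union of the $\widehat X_J$ with $J\supsetneq I$.

**Proposition 2.3.1.** *If $n\ge5$, then $\widehat X$ is PL homeomorphic to $X$.*

*Proof.* The inclusion of $X\times\{0\}$ in $\mathcal T$ is a section of the starting point map $\mathcal T\to X$. Let $x\in X$ flow to the critical point $b$. The fibre over $x$ is $\mathcal M(b,\bot)$ with the arc $\{x\}\times[0,\infty]$ attached by its end. It is a contractible polyhedron. The starting point map is therefore cell-like, hence a simple homotopy equivalence [Cha]. So $X\times\{0\}\to\mathcal T$ is a simple homotopy equivalence.

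The sets $X\times[T,\infty)$ and the punctured collars of $\widehat X$ are two cofinal systems of neighbourhoods of infinity in $X\times[0,\infty)$. In each system the inclusions are homotopy equivalences. It follows that $\widehat X\to\mathcal T$ is a homotopy equivalence. Thus $\mathcal T$ is an $s$-cobordism of dimension at least $6$, and is a product. ∎

**Proposition 2.3.2.** *The extended functor $F$ induces a simple homotopy equivalence $h:\widehat X'\to\widehat X$. It restricts to a homotopy equivalence of pairs $(\widehat X'_I,\partial\widehat X'_I)\to(\widehat X_I,\partial\widehat X_I)$ for every $I$.*

*Proof.* Define $h$ on each handle as a product of two maps of pieces. These maps agree on overlaps, because $F$ is compatible with concatenation. On $\widehat X'_I$, the map $h$ is a union of products of homotopy equivalences. The gluing lemma shows that it is a homotopy equivalence on boundaries and on $\widehat X'$.

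By the sum formula, the Whitehead torsion of $h$ is an alternating sum of images of the torsions of its restrictions to the $\widehat X'_I$. Each component of $\widehat X_I$ lies in a contractible handle, so all these images vanish. ∎

## 3 Dimension at most four

### 3.1 Pieces of dimension at most three

The following proposition is used in dimension $5$ as well.

**Proposition 3.1.1.** *If $n\le5$, then $F$ can be chosen to be a PL homeomorphism on every piece of dimension at most $3$.*

It rests on a rigidity lemma, proved below.

**Lemma 3.1.2.** *Let $M'$ and $M$ be compact orientable PL manifolds of the same dimension $d\le3$. If $d=3$, assume that each of their components embeds in $S^3$. Let $g:M'\to M$ be a homotopy equivalence that restricts to a PL homeomorphism of the boundaries. Then $g$ is homotopic, relative to the boundary, to a PL homeomorphism.*

*Proof of proposition 3.1.1.* We check that the components of $3$-dimensional pieces embed in $S^3$. It suffices to consider their interiors.

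- For $\mathcal M(\top,a)$ and $\mathcal M(a,\bot)$, the interior is $\mathbb R^3$.
- If $(|a|,|b|)=(4,0)$, the interior of $\mathcal M(a,b)$ is an open subset of the unstable $3$-sphere of $a$.
- If $(|a|,|b|)=(5,1)$, then $n=5$, and the interior is an open subset of the stable $3$-sphere of $b$.

Now proceed by induction on $d\le3$. If $F$ is a PL homeomorphism on pieces of dimension less than $d$, then it is one on the boundary of each piece of dimension $d$. Apply lemma 3.1.2 and remark 2.1.2. ∎

*Proof of lemma 3.1.2.* We may assume that $M$ is connected. For $d\le2$ the statement is classical; see [Hem, Theorem 13.1] for surfaces. If $d=3$ and $M$ is closed, both manifolds are spheres and Hopf's degree theorem applies. So assume that $d=3$ and $\partial M\neq\varnothing$. Orient the manifolds so that $g$ has degree one.

*Step 1: realizing the map on fundamental groupoids.* We prove the following claim, for compact connected oriented manifolds $M',M$ that embed in $S^3$ and have non-empty boundary.

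> Let $g_\partial:\partial M'\to\partial M$ be an orientation-preserving PL homeomorphism. Let $c:M\to K$ and $u:M'\to K$ be maps to an aspherical complex that are bijective on $\pi_1$, with $u|_{\partial M'}=c\,g_\partial$. Then $g_\partial$ extends to a PL homeomorphism $\varphi$ such that $c\varphi\simeq u$ relative to the boundary.

By Alexander's theorem, $M$ is a connected sum of $k$ irreducible submanifolds of $S^3$ with non-empty boundary, balls being allowed. These summands are aspherical, and $K$ is homotopy equivalent to their wedge. The kernel of $H_2(\partial M)\to H_2(K)$ therefore has rank $k$. It follows that $M'$ also has $k$ summands. We argue by induction on $k$.

If $k=1$, take $K=M$. The case of balls is clear. Otherwise $u$ is a degree one map between Haken manifolds, bijective on $\pi_1$ and a homeomorphism on the boundary. By Waldhausen's theorem, in the form [Hem, Theorem 13.6], it is homotopic relative to the boundary to a homeomorphism.

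If $k>1$, write $M=M_1\# M_2$ with fewer summands in each $M_i$. Choose $K=K_1\cup[-1,1]\cup K_2$ and $c$ so that $c^{-1}(0)$ is the connected sum sphere. Then $u(\partial M')$ misses $0$ and meets both sides.

We apply Stallings' argument from the proof of Kneser's conjecture [Hem, Theorem 7.1]. Its incompressibility hypothesis serves only to make the boundary miss $0$, and the remaining homotopies are supported in the interior. First, compressions turn $u^{-1}(0)$ into a union of spheres, since $u$ is injective on $\pi_1$. Then binding ties join these spheres into one, since $u$ is bijective on $\pi_1$.

We obtain $M'=M_1'\# M_2'$ and maps $u_i:M_i'\to K_i$. The free product of the $u_{i*}$ is an isomorphism, so each $u_{i*}$ is one. Also $g_\partial(\partial M_i')=\partial M_i$. Let $c_i:M_i\to K_i$ be the maps induced by $c$. The induction hypothesis gives orientation-preserving homeomorphisms $\varphi_i$ with $c_i\varphi_i\simeq u_i$ relative to the boundary.

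Isotope each $\varphi_i$ so that it matches the balls removed in the two connected sums. By pushing this ball around a loop, we can also make the homotopy $c_i\varphi_i\simeq u_i$ stationary on it. Then $\varphi=\varphi_1\#\varphi_2$ proves the claim.

*Step 2: reduction to a ball.* Apply the claim with $u=cg$, and compose $g$ with $\varphi^{-1}$. We may now assume that $g$ is a self-map of $M$, equal to the identity on $\partial M$, with $cg\simeq c$ relative to $\partial M$.

Removing a ball from a $3$-manifold with non-empty boundary wedges on a $2$-sphere. Hence $M$ is homotopy equivalent to the wedge of its $k$ summands and of $k-1$ disjoint connected sum spheres $S_1,\dots,S_{k-1}$. The universal cover $\widetilde M$ is thus homotopy equivalent to the wedge of the translates of the $S_i$. In particular $\pi_2M$ is a free $\mathbb Z[\pi_1M]$-module.

The obstruction to lifting the homotopy $cg\simeq c$ over the relative $2$-skeleton lies in
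$$H^2(M,\partial M;\pi_2M)\cong H_1(M;\pi_2M)\cong H_1(\widetilde M)^{k-1}=0 .$$
So we may assume that $g$ is the identity outside a ball. It is then obtained from the identity by pinching off a $3$-sphere and mapping it by some $\alpha\in\pi_3M$.

*Step 3: removing the pinch.* The group $\pi_3M$ is generated by the translates of the Hopf composites $S_i\circ\eta$ and of the Whitehead products $[S_i,\beta]$, with $\beta\in\pi_2M$. A pinch by a sum is homotopic to simultaneous pinches in disjoint balls. A translation by $\pi_1M$ is absorbed by moving the ball. We can therefore place each pinch in its own copy of $S^2\times[0,1]$ parallel to the relevant $S_i$, and treat the pinches separately.

Relative to its boundary, a map on such a copy is a path in $\mathrm{Map}(S^2,M)$. The evaluation fibration gives an exact sequence [Whi]
$$\pi_2M\xrightarrow{\ \pm[S_i,\,\cdot\,]\ }\pi_3M\longrightarrow\pi_1(\mathrm{Map}(S^2,M),S_i).$$
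So a pinch by $\pm[S_i,\beta]$ can be undone.

A pinch by $\pm S_i\circ\eta$ takes values in $S^2\times[0,1]$ and defines an element of $\pi_1(\mathrm{Map}(S^2,S^2),\mathrm{id})\cong\mathbb Z/2$. This group is generated by a loop of rotations. Hence the pinch is homotopic to a twist along $S_i$ or to the identity, and both are represented by PL homeomorphisms. ∎

### 3.2 Proof of Theorem 1 for $n\le4$

All morphism spaces have dimension at most $3$. By proposition 3.1.1, $F$ is an isomorphism of topological categories.

We can change $f$ and $f'$, keeping the vector fields, so that the value at each critical point is its index [Mil, §4]. This does not affect the flow categories. Parametrize trajectories by the values of the function, and set
$$\theta(\gamma(t))=F(\gamma)(t),\qquad \gamma\in\mathcal M'(a,b),\quad t\in[|b|,|a|].$$
Since $F$ is compatible with concatenation, this defines a map $\theta:X'\to X$. It is continuous, because evaluation presents $X'$ as a quotient of the compact space $\coprod\mathcal M'(a,b)\times[|b|,|a|]$. The functor $F^{-1}$ gives its inverse. So $\theta$ is a topological equivalence, and $f\theta=f'$. For $n\le3$, homeomorphic manifolds are diffeomorphic and we are done.

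Let $n=4$. Let $\Lambda\subset Q=f^{-1}(3/2)$ be the link of attaching circles of the $2$-handles, and $\Lambda_+\subset Q_+=f^{-1}(5/2)$ the link of their belt circles. The flow identifies $Q\setminus\Lambda$ with $Q_+\setminus\Lambda_+$. Under this identification, the framing curves of $\Lambda$ are the meridians of $\Lambda_+$.

This description is topological, so $\theta$ restricts to a homeomorphism $(Q',\Lambda')\to(Q,\Lambda)$ that preserves the framings. By [Moi] and the uniqueness of smoothings in dimension $3$, we can replace it by a diffeomorphism of framed links.

Every diffeomorphism between the boundaries of connected $4$-dimensional $1$-handlebodies extends over the handlebodies. This is due to Laudenbach and Poénaru [LP]; see [MN] for the non-orientable case. So our diffeomorphism extends over the handles of index at most $1$. It extends over the $2$-handles because it preserves the framed link. It extends over the remaining $1$-handlebody $f'^{-1}[5/2,4]$ by the same theorem. ∎

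## 4 Dimension five

We will exchange the $4$-dimensional intersections of handles one at a time, using the following lemma. In dimension at most $6$, PL manifolds have essentially unique smoothings, also relative to the boundary. We pass freely between the two categories.

**Lemma 4.0.1.** *Let $B_+$ and $B_-$ be compact contractible PL $5$-manifolds. Let $N$ be a compact connected PL $4$-manifold embedded in both $\partial B_+$ and $\partial B_-$. Let $g:N'\to N$ be a homotopy equivalence that restricts to a PL homeomorphism of the boundaries. Let $B'_\pm$ be compact contractible PL manifolds with*
$$\partial B'_\pm=(\partial B_\pm\setminus\operatorname{int}N)\cup_g N'.$$
*Then the identification of the boundaries of $U'=B_+'\cup_{N'}B_-'$ and $U=B_+\cup_NB_-$ extends to a PL homeomorphism $U'\to U$.*

### 4.1 Proof of Theorem 1 for $n=5$

Choose $F$ as in proposition 3.1.1. An intersection of three handles is a product of pieces whose dimensions add up to $3$. So $h$ is a PL homeomorphism on the union of the triple intersections.

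Call a component of an intersection of two handles a *wall*. The boundary of a wall lies in the union of the triple intersections. Thus $h$ matches each wall $N'$ of $\widehat X'$ with a wall $N$ of $\widehat X$, by a homotopy equivalence that is a PL homeomorphism on the boundary.

The boundary of a handle is the union of its walls. It is a homotopy $4$-sphere, because the interior of the handle is $\mathbb R^5$. It remains a homotopy sphere when some of its walls $N$ are replaced by the corresponding $N'$. Every homotopy $4$-sphere bounds a contractible manifold [KM].

Starting from $\widehat X$, replace the walls one at a time. At each step, also replace the two adjacent $5$-dimensional blocks by contractible manifolds with the new boundaries. When the last wall of the block indexed by $a$ is replaced, use $\widehat X'_a$ as the new block. The process ends with $\widehat X'$.

At each step, the old and new polyhedra are obtained by attaching the manifolds $U$ and $U'$ of lemma 4.0.1 to the same polyhedron, along their common boundary. By the lemma they are PL homeomorphic. Hence $\widehat X'\cong\widehat X$. By proposition 2.3.1, $X'$ and $X$ are PL homeomorphic, and therefore diffeomorphic. ∎

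### 4.2 Proof of lemma 4.0.1

The manifold $U$ is homotopy equivalent to the suspension of $N$. It is therefore simply connected, and products of positive-degree cohomology classes vanish on it.

Extend $g$ by the identity on $\partial U'$, and then over the contractible $B'_\pm$. This gives a homotopy equivalence $G:U'\to U$ relative to the boundary. Put
$$Y=U\cup_\partial U',\qquad r=\mathrm{id}\cup G:Y\to U .$$
The map $r$ is a homotopy equivalence onto the double of $U$, followed by the fold map. Stiefel–Whitney classes are homotopy invariant. Hence $Y$ is orientable and $w_2(Y)=r^*w_2(U)$. We orient $Y$ so that $r_*[Y]=0$.

Let $K=K(\pi_2U,2)$. The class $w_2(U)$ is pulled back from a class $w\in H^2(K;\mathbb Z/2)$. For $Z=U$ or $Z=K$, let $B(Z)$ be the homotopy pullback of
$$Z\xrightarrow{\ w\ }K(\mathbb Z/2,2)\xleftarrow{\ w_2\ }BSO .$$
The map $r$ lifts to a normal $B(U)$-structure on $Y$.

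*Step 1: $Y$ is null-bordant over $B(K)$.* We use the James spectral sequence [Tei]
$$E^2_{p,q}=H_p(Z;\Omega_q^{\mathrm{Spin}})\Longrightarrow\Omega_{p+q}(B(Z)),$$
which is natural in $Z$. Its differential $d_2:E^2_{p,1}\to E^2_{p-2,2}$ is dual to $x\mapsto Sq^2x+w\cup x$. For $q=0,\dots,5$, the coefficient groups are $\mathbb Z,\mathbb Z/2,\mathbb Z/2,0,\mathbb Z,0$. Since $Z$ is simply connected, only $E_{5,0}$, $E_{4,1}$ and $E_{3,2}$ contribute in total degree $5$.

By Serre's computation [Ser], $H^*(K;\mathbb Z/2)$ is a polynomial algebra. Up to degree $5$, its generators are classes of degree $2$, a basis $(y_j)$ of $H^3$, and the classes $Sq^2y_j$. We examine the three terms.

- The class of $Y$ in $E^\infty_{5,0}(U)$ is $r_*[Y]=0$.
- The group $H^4(K;\mathbb Z/2)$ consists of sums of products, which vanish on $U$. So $E^2_{4,1}(U)\to E^2_{4,1}(K)$ is zero.
- The map $Sq^2+w\cup$ is injective on $H^3(K;\mathbb Z/2)$, since it is injective modulo decomposables. So $E^3_{3,2}(K)=0$.

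It follows that $Y$ bounds a $6$-manifold $W$ with a normal $B(K)$-structure.

*Step 2: producing an $h$-cobordism.* After surgeries on spheres of dimension at most $2$, we may assume that $W\to B(K)$ is $3$-connected [Kre, §3]. Then $W$ is simply connected, and the inclusions of $U$ and $U'$ are bijective on $\pi_2$. Regard $W$ as a cobordism from $U$ to $U'$ relative to the boundary.

By duality, $H_*(W,U)$ and $H_*(W,U')$ are free and concentrated in degree $3$, and the intersection pairing between them is unimodular. The relative Hurewicz theorem and injectivity on $\pi_2$ show that the maps
$$\rho:\pi_3W\to H_3(W,U),\qquad \rho':\pi_3W\to H_3(W,U')$$
are onto. The skew-symmetric intersection form on $\pi_3W$ is $\lambda(x,y)=\rho(x)\cdot\rho'(y)$. Its radical therefore equals both $\ker\rho$ and $\ker\rho'$, and it is unimodular on the quotient.

Choose elements of $\pi_3W$ that form a symplectic basis of this quotient. By the Whitney trick, they are represented by disjoint pairs of embedded $3$-spheres, each pair meeting transversely in one point. The normal bundles are trivial because $\pi_2SO(3)=0$. So each pair has a neighbourhood diffeomorphic to a punctured $S^3\times S^3$.

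Replace these neighbourhoods by discs. This kills $H_3(W,U)$ and $H_3(W,U')$, and yields a simply connected $h$-cobordism relative to the boundary. The $h$-cobordism theorem completes the proof. ∎

## 5 The structure invariant over the 2-type

In this section $X$ is oriented and $n\ge5$. We identify $X$ with $\widehat X$ and $X'$ with $\widehat X'$ by proposition 2.3.1, and take for $h$ the map of proposition 2.3.2.

### 5.1 Algebraic surgery

For a finite simplicial complex $E$, let $\mathbb A(E)$ be Ranicki's additive category with chain duality. Its objects are finitely generated free abelian groups graded by the simplices of $E$. A subcomplex $E_0\subset E$ gives a full subcategory $\mathbb A(E_0)$, stable under the duality $T$.

A finite chain complex in $\mathbb A(E)$ has an assembly, which is a based complex over the group ring of each component of $E$. We call the complex *globally trivial over $E$* if its assembly is contractible with zero Whitehead torsion. This property passes from $E_0$ to $E$. We use the following facts from [Ran], in their simple version; see also [KMM].

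- **(S1)** The group $\mathbb S_{m+1}(E)$ is the cobordism group of globally trivial $m$-dimensional quadratic Poincaré complexes in $\mathbb A(E)$ [Ran, §14].
- **(S2)** Let $\psi:X\to E$ be a map such that $\psi$ and $\psi h$ are transverse to the dual cells of $E$. Then $\psi_*s(h)$ is represented by the quadratic kernel of $h$, dissected over these cells [Ran, §18].

We also use the classical computation for free abelian groups (Bass–Heller–Swan, and Shaneson [Sha]).

- **(S3)** If every component of $E$ is homotopy equivalent to a torus $(S^1)^r$, with $r\ge0$, then the Whitehead groups of $E$ vanish and $\mathbb S_m(E)=0$ for all $m\in\mathbb Z$.

Finally, we need the category $\mathbb A(E)_*(\Delta^n)$ of [Ran, §§4–6]. An object is a family $M(I)\in\mathbb A(E)$, indexed by the non-empty subsets $I\subset\{0,\dots,n\}$. A morphism has components $M(I)\to M'(J)$ only for $J\supseteq I$. The dual of $M$ has $I$-component equal to
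$$T\Big(\bigoplus_{J\supseteq I}M(J)\Big),$$
up to a shift by $\dim I=\#I-1$.

Summing over $I$ defines a functor to $\mathbb A(E)$ that preserves Poincaré complexes and cobordisms. The category $\mathbb A(E)_*(\Delta^n)$ is the one attached to the ball complex $\Delta^n\times E$. Quadratic kernels dissected over ball complexes are constructed in [AM].

### 5.2 Two lemmas

Theorem 2 follows from the next two lemmas. Fix $\phi:X\to P$ as in its statement.

**Lemma 5.2.1.** *There is a finite simplicial complex $E$ with subcomplexes $E_I$, such that $E_J\subset E_I$ for $J\supset I$ and every component of $E_I$ is homotopy equivalent to a torus. Moreover, $\phi$ factors up to homotopy through a map $\psi:X\to E$ with $\psi(\widehat X_I)\subset E_I$ for all $I$.*

Given these subcomplexes, call a finite chain complex $C$ in $\mathbb A(E)_*(\Delta^n)$ *admissible* if each $C(I)$ lies in $\mathbb A(E_I)$ and is globally trivial over $E_I$.

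**Lemma 5.2.2.** *Every admissible quadratic Poincaré complex is null-cobordant through admissible complexes.*

*Proof of lemma 5.2.1.* For a space $Z$, replace each vertex group of its fundamental groupoid by its largest torsion-free abelian quotient. Let $\tau Z$ be the classifying space of the resulting groupoid. This construction is functorial, and there is a natural map $|\mathrm{Sing}\,Z|\to\tau Z$. If $Z$ is a finite complex, the components of $\tau Z$ are homotopy equivalent to tori.

Let $\mathrm{Map}_0(Z,P)$ be the space of maps that are null-homotopic on every component of $Z$. We claim that
$$\mathrm{Map}_0(\tau Z,P)\to\mathrm{Map}_0(Z,P)$$
is a weak equivalence. Using the evaluation fibration, it suffices to treat based maps from a connected $Z$. The loop space of the based mapping space at the constant map is
$$\mathrm{Map}_*(Z,\Omega P)=\mathrm{Map}_*(Z,K(\pi_2P,1))\simeq\mathrm{Hom}(\pi_1Z,\pi_2P).$$
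Since $\pi_2P$ is torsion-free abelian, this set is the same for $Z$ and for $\tau Z$. The claim follows.

Now $X$ is the homotopy colimit of the $\widehat X_I$. Each component of $\widehat X_I$ lies in a contractible handle. So $\phi$ defines a point of
$$\operatorname*{holim}_I\mathrm{Map}_0(\widehat X_I,P)\simeq\operatorname*{holim}_I\mathrm{Map}_0(\tau\widehat X_I,P).$$
Hence $\phi$ factors through $\operatorname{hocolim}_I\tau\widehat X_I$.

By descending induction on $I$, using simplicial mapping cylinders, replace the diagram $\tau\widehat X_I$ by an equivalent cofibrant diagram of finite complexes $E_I$. Let $E$ be its colimit. The diagram $\widehat X_I$ is cofibrant, so the natural transformation is represented by compatible maps $\widehat X_I\to E_I$. ∎

*Proof of lemma 5.2.2.* Admissible complexes are stable under shifts and cones. They are stable under duality as well. Indeed, $\bigoplus_{J\supseteq I}C(J)$ is a complex in $\mathbb A(E_I)$, filtered with quotients that are globally trivial over $E_I$, and $T$ preserves global triviality.

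We regard a quadratic Poincaré complex of dimension $m$ as a complex $C$ with a non-degenerate quadratic form, so that $C\simeq C^\vee=\Sigma^mTC$. Choose $I$ maximal such that $C(I)$ is not contractible in $\mathbb A(E_I)$. Then
$$\bigoplus_{J\supseteq I}C(J)\simeq C(I),$$
so the form induces on $C(I)$ a Poincaré structure of dimension $m-\dim I$. By (S1) and (S3), there is a Lagrangian $L\to C(I)$, with $L$ globally trivial over $E_I$.

Regard $L$ as an admissible complex concentrated at $I$. Morphisms out of $L$ involve only the components indexed by $J\supseteq I$. Hence maps $L\to C$ correspond, up to homotopy, to maps $L\to C(I)$. For the same reason, $m$-dimensional quadratic forms on $L$ are the $(m-\dim I)$-dimensional forms on $L$ in $\mathbb A(E_I)$.

The Lagrangian thus gives a map $L\to C$, with a null-homotopy of the restricted form. Algebraic surgery on this datum gives an admissible cobordism from $C$ to
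$$C^\flat=\operatorname{cone}\big(L\to\operatorname{fibre}(C\to L^\vee)\big).$$
The component $L^\vee(J)$ vanishes unless $J\subseteq I$. So $C^\flat(J)\simeq C(J)$ for $J\not\subseteq I$. Moreover $C^\flat(I)$ is contractible, because $L$ is a Lagrangian of $C(I)$.

The subcomplex of $\Delta^n$ generated by the faces with non-contractible component has become strictly smaller. After finitely many steps we reach a contractible complex. ∎

### 5.3 Proof of Theorem 2

Take $E$ and $\psi$ as in lemma 5.2.1. Choose triangulations in which the $\widehat X_I$ and $\widehat X'_I$ are subcomplexes. Replace $\psi$ and $h$ by simplicial approximations. These still respect the subcomplexes indexed by $I$, and $\psi$ and $\psi h$ are transverse to the dual cells $D(\sigma)$ of $E$.

The manifolds $\widehat X_I\cap\psi^{-1}D(\sigma)$ dissect $X$ over $\Delta^n\times E$, and $X'$ is dissected in the same way. The quadratic kernel of $h$ is then an $n$-dimensional Poincaré complex $C$ in $\mathbb A(E)_*(\Delta^n)$. By (S2), its sum over $I$ represents $\psi_*s(h)$.

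The component $C(I)$ lies in $\mathbb A(E_I)$. Its assembly is the kernel complex of
$$(\widehat X'_I,\partial\widehat X'_I)\to(\widehat X_I,\partial\widehat X_I),$$
with coefficients in the group rings of $E_I$. This complex is contractible by proposition 2.3.2, and its torsion vanishes by (S3). So $C$ is admissible.

By lemma 5.2.2, $C$ is null-cobordant through admissible complexes. The sum over $I$ of an admissible complex is globally trivial over $E$. By (S1), $\psi_*s(h)=0$ in $\mathbb S_{n+1}(E)$. Since $\phi$ factors through $\psi$, we conclude that $\phi_*s(h)=0$. ∎

## 6 Non-homeomorphic manifolds with equivalent flow ∞-categories

### 6.1 Surgery inside a morphism space

Let $n\ge6$, and let $N\subset S^{n-1}$ be a compact connected smooth submanifold of codimension $0$, with non-empty boundary. Consider
$$U=D_-\cup(N\times[0,1])\cup D_+\ \subset\ D_-\cup(S^{n-1}\times[0,1])\cup D_+=S^n,$$
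where $D_\pm$ are $n$-discs. Let $X=U\cup V$ be the double of $U$. It is the boundary of the parallelizable manifold $U\times[0,1]$, so it is stably parallelizable.

Let $g:N'\to N$ be a homotopy equivalence of smooth manifolds that is a diffeomorphism near the boundary. Its normal invariant lies in $[N/\partial N,G/O]$. We write $p_1(g)\in H^4(N,\partial N)$ for the first Pontryagin class of the underlying stable bundle.

**Proposition 6.1.1.** *There is a smooth manifold $X'$, homotopy equivalent to $X$, with the following properties.*

1. *The manifolds $X$ and $X'$ carry Morse–Smale pairs with equivalent flow $\infty$-categories. The pair on $X$ does not depend on $g$.*
2. *The class $p_1(X')$ is the image of $p_1(g)$ under a split injection $H^4(N,\partial N)\to H^4(X')$.*

*Proof.* Choose a Morse function and a pseudo-gradient on $X$ as follows. The discs $D_+$ and $D_-$ are standard neighbourhoods of a maximum $a_+$ and a minimum $a_-$, bounded by level sets. Near $N\times[0,1]$ the flow is vertical. Extend these data over the rest of $X$.

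The stable and unstable manifolds of the other critical points miss $N\times[0,1]$. So Smale transversality can be achieved by a perturbation away from $U$. Then $N$ is a submanifold of codimension $0$ in the interior of $\mathcal M(a_+,a_-)$.

The manifold $\Sigma=(S^{n-1}\setminus\operatorname{int}N)\cup N'$ is a homotopy sphere. After replacing $N'$ by $N'\#(-\Sigma)$, we may assume that it is the standard sphere. This changes the normal invariant only on the top cell. Since $n-1>4$, it does not change $p_1(g)$.

Remove $D_\pm$ from $X$, and replace $N\times[0,1]$ by $N'\times[0,1]$ with its vertical flow. Cap off the two boundary spheres by standard discs. We obtain a manifold $X'$ with a Morse–Smale pair.

The new flow category differs from the old one only in that $N\subset\mathcal M(a_+,a_-)$ is replaced by $N'$. The morphisms in $N'$ are unbroken, and they can be composed only with identities. Hence $g$ and the identity maps define a functor $\mathcal M'\to\mathcal M$ that is a homotopy equivalence on all morphism spaces. This proves the first property.

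Define a homotopy equivalence $h:X'\to X$ by the identity on $V$, by $g\times\mathrm{id}$ on $N'\times[0,1]$, and by coning on the discs. Its normal invariant comes from a class $\nu\in[U/\partial U,G/O]$, whose restriction to $N\times\{1/2\}$ is the normal invariant of $g$. Since $X$ is stably parallelizable, $p_1(X')$ corresponds under $h$, up to sign, to the image of $p_1(\nu)$ in $H^4(X)$.

Consider the maps
$$H^4(N,\partial N)\longleftarrow H^4(U,\partial U)\longrightarrow H^4(X).$$
Under Poincaré duality they become, up to sign,
$$H_{n-5}(N)\longleftarrow H_{n-4}(U)\longrightarrow H_{n-4}(X).$$
The left map is the suspension isomorphism. The right map is split by the fold map $X\to U$. This proves the second property. ∎

### 6.2 Proof of Theorem 3

A generator $\omega$ of $\pi_4(G/O)\cong\mathbb Z$ maps to $24$ times a generator of $\pi_4(BO)$. So its first Pontryagin class is $\pm48$.

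*The case $n=6$.* Let $N$ be a smooth regular neighbourhood of the Moore complex $S^1\cup_5e^2$, embedded in $S^5$ by general position. Then $X$ is simply connected, and
$$\pi_1N\cong H^4(N,\partial N)\cong\mathbb Z/5 .$$
Since $N/\partial N$ has dimension $5$, a generator of $H^4(N,\partial N)$ is induced by a map $N/\partial N\to S^4$. Compose this map with $\omega$.

The surgery obstruction of the resulting normal invariant lies in $L_5^s(\mathbb Z[\mathbb Z/5])$, which is zero [Bak]. So the normal invariant is realized by a homotopy equivalence $g$ relative to the boundary [Wal]. The class $p_1(g)$ is $\pm48$ times a generator of $\mathbb Z/5$, hence non-zero.

By proposition 6.1.1, $p_1(X')$ has order $5$, whereas $p_1(X)=0$. Below degree $7$, the only non-zero homotopy group of $\mathrm{Top}/O$ is $\pi_3=\mathbb Z/2$ [KS]. So the first Pontryagin class with coefficients in $\mathbb Z[1/2]$ is a topological invariant. Hence $X'$ is not homeomorphic to $X$.

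*The case $n\ge7$.* Let $N=S^{n-5}\times D^4$, embedded in the standard way. Then $U=S^{n-4}\times D^4$ and $X=S^{n-4}\times S^4$. For $k\ge0$, consider the normal invariant
$$N/\partial N\longrightarrow D^4/\partial D^4\xrightarrow{\ k\omega\ }G/O .$$
The manifold $N$ is simply connected, and this surgery problem bounds the corresponding problem over $D^{n-4}\times D^4$. So its obstruction vanishes, and it is realized by a homotopy equivalence $g_k$ relative to the boundary.

Let $X_k$ be the manifold given by proposition 6.1.1. The class $p_1(X_k)$ is $48k$ times a primitive element of the torsion-free group $H^4(X_k)$. By Novikov's theorem on the topological invariance of rational Pontryagin classes, the $X_k$ are pairwise non-homeomorphic. ∎

**Remark 6.2.1.** Let $n=7$ and let $u$ generate $H^3(X_k;\mathbb Z)$. Then $\langle p_1(X_k)\cup u,[X_k]\rangle=\pm48k$. So corollary 1.2.3 and Theorem 2 fail if $P=K(\mathbb Z,3)$ is allowed.

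## 7 Proofs of the corollaries

*Proof of corollary 1.2.1.* One implication is Theorem 1. Conversely, a topological equivalence preserves the stratifications by stable manifolds. It therefore identifies the exit path $\infty$-categories, and [Fou, Theorem 1] applies. ∎

*Proof of corollary 1.2.2.* By [Fou, Theorem 1] and [HA, Theorem A.9.3], this $\infty$-category of sheaves is the $\infty$-category of functors from $\mathcal N(\mathcal M)$ to spaces. Its completely compact objects are the retracts of corepresentable functors [HTT, Proposition 5.1.6.8]. All endomorphism spaces of $\mathcal M$ are points, so these retracts are themselves corepresentable. The completely compact objects thus form a copy of $\mathcal N(\mathcal M)^{\mathrm{op}}$, and Theorem 1 applies. ∎

*Proof of corollary 1.2.3.* Let $P$ be obtained from the $2$-type of $X$ by dividing $\pi_2$ by its torsion subgroup. This does not change the rational cohomology. Let $\phi:X\to P$ be the natural map.

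The image of $s(h)$ in $H_n(X;\mathbb L)\otimes\mathbb Q\cong\bigoplus_iH_{n-4i}(X;\mathbb Q)$ is a non-zero constant times
$$h_*(L(X')\cap[X'])-L(X)\cap[X]$$
[Ran, §18]. By Theorem 2, this class vanishes in $H_*(P;\mathbb Q)$. This gives the formula. Classes of degree $1$ and $2$ come from the $2$-type, so the last assertion follows by Poincaré duality. ∎

*Proof of corollary 1.2.4.* By Theorem 1 we may assume that $n\ge5$. In the aspherical case, Theorem 2 with $P=X$ gives $s(h)=0$.

In the first case, the cohomology of $X$ is concentrated in even degrees, hence torsion-free, and $n$ is even. Take $P=K(H_2(X),2)$. Since $\phi:X\to P$ is bijective on $\pi_1$, there is an exact sequence
$$H_{n+1}(P,X;\mathbb L)\to\mathbb S_{n+1}(X)\xrightarrow{\ \phi_*\ }\mathbb S_{n+1}(P).$$
By hypothesis $H^*(P;\mathbb Z)\to H^*(X;\mathbb Z)$ is onto. So $H_*(P,X;\mathbb Z)$ is free and concentrated in even degrees. The odd homotopy groups of $\mathbb L$ vanish, so the Atiyah–Hirzebruch spectral sequence gives $H_{n+1}(P,X;\mathbb L)=0$. Theorem 2 now gives $s(h)=0$.

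In both cases, $h$ is homotopic to a homeomorphism. ∎
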